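# Optimal approximation of multivariate periodic Sobolev functions in the $L_p$-norm, $2<p\le\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the formula of Cobos, Kühn and Sickel for approximation numbers in the sup-norm to the spaces $L_p$, $2<p<\infty$. A minimization problem for Fourier multipliers determines these numbers up to a factor $C\sqrt p$, for every weight, dimension and rank. For isotropic and mixed Sobolev spaces we identify the exact asymptotic constants in the whole range of compact embeddings. These constants jump at $p=2$. The classical partial sums are not asymptotically optimal for $p$ close to $2$, whereas on the circle, for smoothness above $1/2$, they are exactly optimal for all large $p$.

## 1. Introduction

The decay rate of the approximation numbers of a Sobolev embedding says little about a high-dimensional problem unless the constants are known as well. For periodic Hilbert-Sobolev spaces and the error in $L_2$, the asymptotic constants were found by Kühn, Sickel and Ullrich [10, 11]. Cobos, Kühn and Sickel [2, Theorem 3.4] then proved
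$$a_{n+1}(I_d:F_d(w)\to L_\infty(\mathbb T^d))=\Big(\sum_{j>n}\sigma_j^2\Big)^{1/2},\tag{1.1}$$
where $F_d(w)$ is defined by a weight $w$ on the Fourier coefficients and $(\sigma_j)$ is the non-increasing rearrangement of $1/w$. In both cases it is optimal to keep the $n$ frequencies of smallest weight.

For $2<p<\infty$ only an upper bound is given in [2, Section 4.5], and for mixed smoothness with $d\ge2$ it has too large a power of the logarithm. The correct orders for Sobolev spaces are classical, see [3]. Later work includes the asymptotic constants for weighted Wiener algebras [14], where the target $L_p$, $p>2$, is also left open, and a sharp comparison of sampling and approximation numbers in the sup-norm [15]. We know of no earlier determination of the asymptotic constants for $2<p<\infty$, nor of a matching two-sided estimate for arbitrary weights and ranks.

The present paper supplies both. We allow frequencies to be kept fractionally, which leads to a convex problem whose value at $p=\infty$ is (1.1). The main step, in Theorem 3.3, turns any fractional solution into an operator of the same rank, with no loss in the leading constant. For Sobolev spaces this gives the exact limits in Theorems 4.2 and 4.3. They are the values of convex variational problems on $\mathbb R^d$. We have no closed form for them, but we obtain explicit bounds, their limits as $p\downarrow2$ and, in the mixed case, their dependence on $d$ up to a factor of order $d^{1/4}$. The range $p<2$ is not treated.

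Our lower bound uses Ismagilov's averaging argument [7], see also [16]. Convex relaxations of widths occur in [13, 18]. Random subspaces go back to Kashin [9], and we analyse ours by Gordon's method [5, 6].

Section 2 collects notation and tools. Section 3 deals with arbitrary weights, and Section 4 with Sobolev spaces.

## 2. Preliminaries

We take $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with Lebesgue measure and put $e_k(x)=e^{2\pi ikx}$. The Fourier transform on $\mathbb R^d$ is normalized accordingly. Functions are complex-valued, $|\cdot|$ is the Euclidean norm, and
$$1/p+1/p'=1,\qquad \gamma=1-2/p .$$

Let $w>0$ be a weight on $\mathbb Z^d$ such that $\sigma:=1/w$ tends to zero. The space $F_d(w)$ has the norm $(\sum_k w(k)^2|\hat f(k)|^2)^{1/2}$. The weights
$$\Big(1+\sum_j|k_j|^r\Big)^{s/r}\qquad\text{and}\qquad\prod_j(1+|k_j|^r)^{s/r},\qquad 0<r\le\infty,$$
with maxima if $r=\infty$, give $H^{s,r}(\mathbb T^d)$ and $H^{s,r}_{\rm mix}(\mathbb T^d)$.

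We assume that $I_d:F_d(w)\to L_p(\mathbb T^d)$ is bounded and write $a_n=\inf\{\|I_d-A\|:\operatorname{rank}A<n\}$. Define $T:\ell_2(\mathbb Z^d)\to L_p$ by $Tx=\sum_k\sigma(k)x_ke_k$. Since the domain is a Hilbert space,
$$a_{n+1}=\inf\{\|T|_L\|: L\subset\ell_2\text{ closed},\ \operatorname{codim}L\le n\}.\tag{2.1}$$

For $b\ge0$ on $\mathbb Z^d$ and $2\le p\le\infty$ let
$$[b]_p=\sup\Big\{\sum_kb(k)|\hat g(k)|^2:\|g\|_{p'}\le1\Big\}.$$
For $b\ge0$ on $\mathbb R^d$ we use the same notation, with an integral and $g\in L_{p'}(\mathbb R^d)$. By Fatou's lemma it suffices to take trigonometric polynomials, respectively $g\in C_c^\infty$.

The functional $[\,\cdot\,]_p$ is monotone and subadditive, $[b]_2=\|b\|_\infty$, and $[b]_p\le[b]_\infty=\|b\|_1$ on $\mathbb Z^d$. By duality, $[b]_p^{1/2}$ is the $L_2\to L_p$ norm of the multiplier $\sqrt b$. Minkowski's inequality therefore gives $[b_1\otimes b_2]_p=[b_1]_p[b_2]_p$. Moreover, the Fourier projection $S_\Lambda$ onto $\Lambda\subset\mathbb Z^d$ satisfies $\|I_d-S_\Lambda\|^2=[1_{\Lambda^c}\sigma^2]_p$. We set
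$$t_n=\inf_{\#\Lambda\le n}\|I_d-S_\Lambda\|\ \ge\ a_{n+1},$$
and $\Lambda_n$ denotes a set of $n$ frequencies of smallest weight.

Let $2<p<\infty$. On $\mathbb R^d$, scaling, Hölder's inequality and Beckner's inequality $\|\hat g\|_p\le B_p^d\|g\|_{p'}$ [1] give
$$[b(\cdot/R)]_p=R^{d\gamma}[b]_p,\qquad [b]_p\le B_p^{2d}\|b\|_{1/\gamma},\qquad B_p^2=(p')^{1/p'}p^{-1/p}.\tag{2.2}$$
Put $\Pi(\xi)=|\xi_1\cdots\xi_d|$. Lieb's sharp Hardy–Littlewood–Sobolev inequality on the line [12], after tensorization, says that
$$[\Pi^{-\gamma}]_p=D_p^d,\qquad D_p=\Gamma(1/p)/\Gamma(1/p'),\tag{2.3}$$
and the supremum is attained at a multiple of $\prod_j(1+x_j^2)^{-1/p'}$.

Finally, we need the following form of Gordon's comparison theorem.

**Lemma 2.1.** *Let $\mathcal S\subset\mathbb R^k\times\mathbb R^l$ be compact, and let $\zeta^1\in\mathbb R^k$, $\zeta^2\in\mathbb R^l$ be independent standard Gaussian vectors. Suppose that, with probability greater than $1/2$, no $(a,c)\in\mathcal S$ satisfies*
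$$\big|c-|a|\zeta^2\big|\le\langle\zeta^1,a\rangle.\tag{2.4}$$
*Then there is a matrix $G$ with $Ga\ne c$ for all $(a,c)\in\mathcal S$.*

*Proof.* Let $G$ and $\zeta^0\in\mathbb R$ have independent standard Gaussian entries. For $|b|=1$ consider
$$X=\langle Ga,b\rangle+\zeta^0|a|,\qquad Y=|a|\langle\zeta^2,b\rangle-\langle\zeta^1,a\rangle .$$
The covariance of $X$ minus that of $Y$ is $(|a||a'|-\langle a,a'\rangle)(1-\langle b,b'\rangle)$. It is non-negative and vanishes if $a=a'$. Gordon's theorem [5, Theorem 1.1], applied to finite nets with thresholds $\langle c,b\rangle+\eta$, gives after refining the nets and letting $\eta\downarrow0$
$$\mathbb P\Big(\min_{\mathcal S}\big(|Ga-c|+\zeta^0|a|\big)>0\Big)\ge\mathbb P\Big(\min_{\mathcal S}\big(\big||a|\zeta^2-c\big|-\langle\zeta^1,a\rangle\big)>0\Big)>\frac12 .$$
If the conclusion failed, the event on the left would imply $\zeta^0>0$, which has probability $1/2$. ∎

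## 3. General results

Let $\mathcal M_n$ be the set of all $m:\mathbb Z^d\to[0,1]$ with $\sum_k(1-m(k))\le n$. It contains $1_{\Lambda^c}$ whenever $\#\Lambda\le n$. Put $\sigma_*(m)=\sup\{\sigma(k):0<m(k)<1\}$, with $\sup\emptyset=0$, and
$$\tau_n=\inf_{m\in\mathcal M_n}[m\sigma^2]_p^{1/2},\qquad \rho_n=\inf_{m\in\mathcal M_n}\big([m\sigma^2]_p^{1/2}+\sigma_*(m)\big).$$
We begin with the lower estimate.

**Lemma 3.1.** *Let $2\le p\le\infty$, let $Q$ be the orthogonal projection onto a closed subspace $L\subset\ell_2$ of codimension at most $n$, and let $m_L$ be the diagonal of $Q$. Then $m_L\in\mathcal M_n$ and $[m_L\sigma^2]_p\le\|T|_L\|^2$. In particular, $\tau_n\le a_{n+1}$.*

*Proof.* We have $\sum(1-m_L)=\operatorname{tr}(1-Q)\le n$. Let $g$ be a trigonometric polynomial with $\|g\|_{p'}\le1$. The vector $z_y=(\sigma(k)\hat g(k)e_k(y))_k$ satisfies $\langle x,z_y\rangle=\int Tx\,\overline{g(\cdot+y)}$, so $|Qz_y|\le\|T|_L\|$. The integral of $|Qz_y|^2$ over $y\in\mathbb T^d$ equals $\sum m_L\sigma^2|\hat g|^2$. ∎

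The converse rests on the next lemma. Products and roots of vectors are taken coordinatewise.

**Lemma 3.2.** *Let $J$ be finite, $m\in(0,1)^J$, and let $\zeta$ be a standard Gaussian vector in $\mathbb R^J$. Let $\|\cdot\|$ be a norm with $\mathbb E\|q\zeta\|\le|q|$ for all $q\in\mathbb R^J$. Then there is a subspace $L\subset\mathbb R^J$ with $\dim L\ge\sum m_k$ such that every $x\in L$ can be written as*
$$x=\sqrt m\,z+y,\qquad |z|\le|x|,\qquad\|y\|\le C|x|,$$
*where $C$ is an absolute constant.*

*Proof. Step 1. Reductions.* The hypothesis shows that the unit coordinate vectors have norm at most $2$. Hence
$$\|qz\|\le2|q||z|.\tag{3.1}$$
Put $u=1-m$, $v=\sum m_ku_k$ and $D=\lceil\sum m_k\rceil$. Let $J_1$ index the $D$ largest $m_k$, let $J_2=J\setminus J_1$, and set
$$\alpha=\sum_{J_1}u_k,\qquad\beta=\sum_{J_2}m_k .$$
Then $\alpha-\beta=D-\sum m_k\in[0,1)$. Either $m\ge1/2$ on $J_1$ or $m\le1/2$ on $J_2$, so $\beta\le\alpha\le2v+1$.

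If $v\le10^4$, take $L=\mathbb R^{J_1}$ and $z=x$. By (3.1), $\|(1-\sqrt m)x\|\le2\sqrt\alpha\,|x|$, and we are done.

Otherwise put $\tilde m=m+50v^{-1/2}mu\in(0,1)^J$. Since $|\sqrt{\tilde m}-\sqrt m|\le25$, by (3.1) it suffices to obtain the representation with $\tilde m$, on a subspace of dimension $D$. From now on $m,u,\alpha,\beta$ refer to $\tilde m$, while $v,D,J_1,J_2$ are unchanged. Then
$$\alpha,\beta\le4v,\qquad\beta-\alpha\ge50\sqrt v-1\ge40\sqrt v .$$

*Step 2. A likely event.* Let $\kappa=(\alpha+\beta)/2$ and $q=\sqrt{mu}$. A superscript $i\in\{1,2\}$ in parentheses denotes restriction to $J_i$. We claim that, with probability greater than $1/2$,
$$\sum_{J_1}u_k\zeta_k^2\le\kappa\le\sum_{J_2}m_k\zeta_k^2,\qquad\|(q\zeta)^{(i)}\|\le800\,|(q\zeta)^{(i)}|\quad(i=1,2).\tag{3.2}$$
The two sums have means $\alpha,\beta$ and variances at most $8v$. By Chebyshev's inequality, each of the first two conditions fails with probability at most $0.02$.

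Next, $\mathbb P(\|(q\zeta)^{(i)}\|>20|q^{(i)}|)\le0.05$. Exponential Markov gives
$$\mathbb P\big(|(q\zeta)^{(i)}|\le\varepsilon|q^{(i)}|\big)\le e\prod_{k\in J_i}\Big(1+\frac{2q_k^2}{\varepsilon^2|q^{(i)}|^2}\Big)^{-1/2}\le e\,(1+2\varepsilon^{-2})^{-1/2}\le2\varepsilon .$$
With $\varepsilon=1/40$, the total probability of failure is at most $0.24$.

*Step 3. The subspace.* For $x\in\mathbb R^J$ write $\xi=\sqrt{u/m}\,x$ and $(a,c)=(\kappa^{-1/2}\xi^{(1)},\xi^{(2)})$. Assume (3.2), let $|x|=1$, and suppose that $(a,c)$ satisfies (2.4) with $\zeta^{(1)},\zeta^{(2)}$. Put
$$\mu_1=\langle\zeta^{(1)},\xi^{(1)}\rangle/\kappa,\qquad\mu_2=|\xi^{(1)}|/\sqrt\kappa .$$
Then (2.4) implies $|\xi^{(2)}-\mu_2\zeta^{(2)}|^2\le\kappa\mu_1^2$. Define $y^{(i)}=\mu_i(q\zeta)^{(i)}$ and $z=(x-y)/\sqrt m$. For $k\in J_i$,
$$z_k^2=x_k^2+\xi_k^2-2\mu_i\zeta_k\xi_k+\mu_i^2u_k\zeta_k^2 .$$
Summing and using (3.2), we get
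$$|z^{(1)}|^2\le|x^{(1)}|^2+\kappa\mu_2^2-\kappa\mu_1^2,$$
$$|z^{(2)}|^2=|x^{(2)}|^2+|\xi^{(2)}-\mu_2\zeta^{(2)}|^2-\mu_2^2\sum_{J_2}m_k\zeta_k^2\le|x^{(2)}|^2+\kappa\mu_1^2-\kappa\mu_2^2 .$$
Thus $|z|\le1$. Consequently $|y|\le2$, and $\|y\|\le3200$ by (3.2).

Lemma 2.1 therefore applies to the compact set of pairs $(a,c)$ that come from unit vectors $x$ with $\min_{|z|\le1}\|x-\sqrt mz\|\ge3201$. For the resulting matrix $G$, the subspace $L=\{x:c=Ga\}$ has dimension $D$ and contains none of these vectors. ∎

We can now prove the main result.

**Theorem 3.3.** *There is an absolute constant $C$ such that the following holds for $2\le p<\infty$, all $d$ and $w$, and all integers $n,\ell\ge0$.*

(i) *For every $m\in\mathcal M_n$,*
$$\tau_n\le a_{n+1}\le[m\sigma^2]_p^{1/2}+C\sqrt p\,\sigma_*(m).$$

(ii) $\rho_n/\sqrt8\le a_{n+1}\le C\sqrt p\,\rho_n$.

(iii) $a_{n+\ell+1}\le\tau_n+C\sqrt p\,\sigma_{\ell+1}$.

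*For $p=\infty$ one has $a_{n+1}=\tau_n=\rho_n=(\sum_{j>n}\sigma_j^2)^{1/2}$.*

*Proof. Step 1.* The lower bound in (i) is Lemma 3.1. For the upper bound we may assume that $m=1$ outside a finite set. Indeed, this change increases $[m\sigma^2]_p$ by at most a tail of the convergent series $\sum(1-m)\sigma^2$.

Let $J=\{0<m<1\}$. If $J$ is empty, use a Fourier projection. Otherwise, Gaussian moment estimates and Fubini's theorem give $\mathbb E\|T(q\zeta)\|_p\le\sqrt p\,\sigma_*(m)|q|$ for $q\in\mathbb R^J$. Let $L$ be given by Lemma 3.2 for the norm $\|Tx\|_p/(\sqrt p\,\sigma_*(m))$. The space
$$(L+iL)\oplus\ell_2(\{m=1\})$$
has codimension at most $\sum(1-m)\le n$. Treating real and imaginary parts separately, we can write each of its unit vectors as $\sqrt mz+y$ with $|z|\le1$ and $\|Ty\|_p\le C\sqrt p\,\sigma_*(m)$. Since $\|T(\sqrt mz)\|_p\le[m\sigma^2]_p^{1/2}$, assertion (i) follows from (2.1).

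This also gives the upper bound in (ii). Setting $m=0$ on $\Lambda_\ell$ gives (iii).

*Step 2.* We prove the lower bound in (ii). Let $\operatorname{codim}L\le n$ and $a=\|T|_L\|$. Let $P$ be the coordinate projection that deletes the finite set $E=\{\sigma>\sqrt2a\}$. For $x\in L$,
$$2a^2|x-Px|^2\le\|Tx\|_2^2\le a^2|x|^2,$$
so $|Px|^2\ge|x|^2/2$. Thus $PL$ is closed, and $P|_L$ is an injective finite-rank perturbation of the inclusion $L\to\ell_2$. By invariance of the Fredholm index, $\operatorname{codim}PL=\operatorname{codim}L$.

On $E$ we have $m_{PL}=0$. For $k\notin E$,
$$m_{PL}(k)=\sup_{0\ne x\in L}|x_k|^2/|Px|^2\le2m_L(k).$$
Lemma 3.1 now yields $\rho_n\le\sqrt2a+\sqrt2a$.

*Step 3.* If $p=\infty$, then $[m\sigma^2]_\infty=\sum m\sigma^2$ is minimized by $m=1_{\Lambda_n^c}$. Hence $\tau_n=\rho_n=t_n$, and $\tau_n\le a_{n+1}\le t_n$ finishes the proof. ∎

**Remark 3.4.** (i) The order $\sqrt p$ cannot be improved. Let $U_N$ be the set of standard basis vectors of $\mathbb Z^N$. Take $\sigma=1$ on $U_N$, $\sum_{k\notin U_N}\sigma(k)^2\le1/N$, $D=\lceil p\rceil$ and $n=N-D$. The choice $m=D/N$ on $U_N$, $m=1$ elsewhere, and Khintchine's inequality give $[m\sigma^2]_p\to0$ as $N\to\infty$, with $\sigma_*(m)=1$. However, averaging over the $L_2$-unit sphere shows that every $D$-dimensional space of polynomials contains an $f\ne0$ with $\|f\|_p\ge c\sqrt p\,\|f\|_2$. Hence $a_{n+1}\ge c\sqrt p$.

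(ii) There is a simple test for exact optimality. Let $\#\Lambda=n$, and let $h$ be a convex combination of sequences $|\hat g|^2$, where each $g$ attains the supremum $[1_{\Lambda^c}\sigma^2]_p$. Suppose that
$$\sigma(k)^2h(k)\ge\sigma(l)^2h(l)\qquad(k\in\Lambda,\ l\notin\Lambda).\tag{3.3}$$
Then $\sum m\sigma^2h\ge\sum_{\Lambda^c}\sigma^2h$ for all $m\in\mathcal M_n$, and therefore $\tau_n=a_{n+1}=\|I_d-S_\Lambda\|$.

For $p=2$ and $p=\infty$ one has $a_{n+1}=t_n$. The next theorem describes what remains of this in between.

**Theorem 3.5.** *Let $2<p<\infty$ and $n\ge1$.*

(i) *For $0<\theta<1$ one has $t_{\lfloor n/\theta\rfloor}\le(1-\theta)^{-1/2}a_{n+1}$. For each $p$ and $\theta$, no smaller factor is valid for all $d,w,n$. In particular, $t_n/a_{n+1}$ can be arbitrarily large.*

(ii) *For integers $\ell\ge2\sqrt n$,*
$$t_{n+2\ell}^2\le\tau_n^2+\sigma_{\ell+1}^2\,(4p\sqrt n)^{(p-2)/(p-1)} .$$

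(iii) *If $\sum\sigma_j^2<\infty$ and $\sigma_n>\sigma_{n+1}$, then $a_{n+1}=\tau_n=\|I_d-S_{\Lambda_n}\|$ for all sufficiently large $p$.*

*Proof. Step 1.* For $m\in\mathcal M_n$, the set $\Lambda=\{1-m\ge\theta\}$ has at most $n/\theta$ elements, and $1_{\Lambda^c}\le m/(1-\theta)$. With Lemma 3.1 this proves the inequality in (i).

For sharpness, note that $\kappa_N=[1_{U_N}]_p^{1/2}$ increases to a limit $\kappa\in(1,\infty)$, by Khintchine's inequality. Let $A=U_N^j\subset\mathbb Z^{jN}$, $\sigma=1$ on $A$ and $\sum_{k\notin A}\sigma(k)^2\le1$. Fix $0<\theta'<\theta$ and put $n=\lceil\theta'N^j\rceil$. Theorem 3.3(i) with $m=1-\theta'1_A$ gives
$$a_{n+1}\le\sqrt{1-\theta'}\,\kappa^j+1+C\sqrt p .$$
If $\#\Lambda\le n/\theta$, the density of $A\setminus\Lambda$ in $A$ is bounded away from zero for large $N$. By a theorem of Erdős [4], such a set contains a product of $j$ sets of any prescribed size once $N$ is large enough. Hence $\liminf_{N\to\infty}t_{\lfloor n/\theta\rfloor}\ge\kappa^j$. Now let $j\to\infty$ and then $\theta'\to\theta$.

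*Step 2.* For (ii), let $m\in\mathcal M_n$ equal $1$ outside a finite set, and put $u=1-m$. Choose independent $\epsilon_k\in\{0,1\}$ with means $u(k)$, and set
$$\Lambda=\Lambda_\ell\cup\{\epsilon_k=1\},\qquad\Psi=\sigma_{\ell+1}^{-2}\sum_{k\notin\Lambda_\ell}(u(k)-\epsilon_k)\sigma(k)^2e_k .$$
Then
$$[1_{\Lambda^c}\sigma^2]_p\le[m\sigma^2]_p+\sigma_{\ell+1}^2\,\|\Psi*\cdot:L_{p'}\to L_p\|.$$
Convolution with $\Psi$ has norm at most $1$ on $L_2$, and at most $\|\Psi\|_p$ from $L_{(2p)'}$ to $L_{2p}$. By Riesz–Thorin, its norm from $L_{p'}$ to $L_p$ is at most $\|\Psi\|_p^{(p-2)/(p-1)}$.

Let $X$ be the real or imaginary part of $\Psi(x)/\sqrt n$. From $e^t\le1+t+t^2$ for $|t|\le1$ we get $\mathbb Ee^{\pm X}\le e$. Hence $\mathbb E|X|^p\le2e(p/e)^p\le p^p$, and so $\mathbb P(\|\Psi\|_p>4p\sqrt n)\le1/4$. Also $\mathbb P(\sum\epsilon_k>n+2\sqrt n)\le1/4$ by Chebyshev's inequality. A realization that avoids both events proves (ii).

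*Step 3.* For (iii), put $b=1_{\Lambda_n^c}\sigma^2$. Since $b$ is summable, $[b]_p$ is attained at some $g_p$, by weak compactness. As $p\to\infty$ we have $[b]_p\to\sum b$, while $|\hat g_p|\le\|g_p\|_1\le1$. Thus $|\hat g_p(l)|\to1$ for each $l\notin\Lambda_n$.

Write $g_p=|g_p|\phi_p$ with $|\phi_p|=1$. Then
$$\min_{|c|=1}\int|\phi_p-ce_k|^2|g_p|=2\|g_p\|_1-2|\hat g_p(k)| .$$
Every $e_k$ is a product $e_{l_1}e_{l_2}\overline{e_{l_3}}$ with $l_i\notin\Lambda_n$. The triangle inequality in $L_2(|g_p|dx)$ therefore gives $|\hat g_p(k)|\to1$ for $k\in\Lambda_n$ as well. Since $\sigma_n>\sigma_{n+1}$, condition (3.3) holds with $h=|\hat g_p|^2$ for large $p$. ∎

**Remark 3.6.** Random frequency sets are a familiar tool for trigonometric widths, see Makovoz [17]. A comparison of coordinate and general subspaces for orthosymmetric sets, related to the inequality in (i), appears in [8, Proposition 7].

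## 4. Applications

Throughout this section $2<p<\infty$. We need to pass between $\mathbb Z^d$ and $\mathbb R^d$ without losing constants.

Let $g\in C_c^\infty(\mathbb R^d)$ with $\|g\|_{p'}=1$. Choose $\lambda_0\ge1$ so that $g(\lambda\,\cdot)$ is supported in $(-1/2,1/2)^d$ whenever all $\lambda_j\ge\lambda_0$. Periodizing $\Pi(\lambda)g(\lambda\,\cdot)$ gives, for these $\lambda$,
$$\sum_kb(k)|\hat g(k/\lambda)|^2\le\Pi(\lambda)^{2/p}\,[b]_p .\tag{4.1}$$

For the other direction let $\Phi=|\widehat{1_{[0,1]^d}}|^2$, so that $\int\Phi=1$ and $\sum_k\Phi(\xi-k)=1$. For a trigonometric polynomial $g$, the function $g_y=g(\cdot+y)1_{[0,1]^d}$ has the same $L_{p'}$-norm as $g$, and
$$\int_{\mathbb T^d}|\hat g_y(\xi)|^2dy=\sum_k|\hat g(k)|^2\Phi(\xi-k).$$
Hence, for $b\ge0$ on $\mathbb R^d$,
$$[(b*\Phi)|_{\mathbb Z^d}]_p\le[b]_p .\tag{4.2}$$

**Lemma 4.1.** *For every $\varepsilon>0$ there is $\Delta>0$ with the following property. Let $Z\subset\mathbb Z^d$ and $W\ge0$ satisfy $\sigma(k)^2\le(1+\varepsilon)W(\xi)$ for $k\in Z$, $|\xi-k|_\infty\le\Delta$. Then for every measurable $M:\mathbb R^d\to[0,1]$ there is $m:Z\to[0,1]$ with*
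$$[1_Zm\sigma^2]_p\le(1+\varepsilon)^2[MW]_p,\qquad\sum_Z(1-m)\le(1+\varepsilon)\int_{Z+[-\Delta,\Delta]^d}(1-M).$$

*Proof.* Choose $\Delta$ such that $\Phi_0=\Phi1_{[-\Delta,\Delta]^d}$ has integral $c_0\ge1/(1+\varepsilon)$, and put $m=c_0^{-1}M*\Phi_0$. On $Z$ we have $m\sigma^2\le(1+\varepsilon)^2(MW)*\Phi$, so (4.2) gives the first estimate. The second follows from $\sum_k\Phi_0(k-\xi)\le1$. ∎

A measurable function $M$ on $\mathbb R^d$ or on $(0,\infty)$ is called *admissible* if $0\le M\le1$ and $\int(1-M)\le1$. The admissible functions form a convex, weak\*-compact subset of $L_\infty$.

### 4.1. Embeddings of isotropic Sobolev spaces

**Theorem 4.2.** *Let $d\in\mathbb N$, $s>d(1/2-1/p)$ and $0<r\le\infty$. Then*
$$\lim_{n\to\infty}n^{\frac sd-\frac12+\frac1p}\,a_n(I_d:H^{s,r}(\mathbb T^d)\to L_p(\mathbb T^d))=K_p^{\rm iso}:=\inf_M\big[M(\xi)|\xi|_r^{-2s}\big]_p^{1/2},$$
*where $M$ runs over the admissible functions on $\mathbb R^d$. The same limit holds for $t_n$.*

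The constant is positive and finite, see Proposition 4.5.

*Proof. Step 1. Estimate from below.* Let $m_n\in\mathcal M_n$ and $R=n^{1/d}$. The functions $M_n(\xi)=m_n(\lfloor R\xi\rfloor)$ are admissible. Pass to a subsequence along which $R^{2s-d\gamma}[m_n\sigma^2]_p$ tends to its lower limit and $M_n\to M$ weak\*. By (4.1),
$$R^{2s-d\gamma}[m_n\sigma^2]_p\ge R^{-d}\sum_km_n(k)R^{2s}\sigma(k)^2|\hat g(k/R)|^2 .$$
We have $R^s\sigma(\lfloor R\xi\rfloor)\to|\xi|_r^{-s}$ locally uniformly away from the origin. So the lower limit of the right-hand side is at least $\int M|\xi|_r^{-2s}|\hat g|^2$. Taking the supremum over $g$, we obtain
$$\liminf R^{2s-d\gamma}[m_n\sigma^2]_p\ge[M|\xi|_r^{-2s}]_p\ge(K_p^{\rm iso})^2 .$$

*Step 2. Estimate from above.* Let $M$ be admissible and $R^d=n/(1+2\varepsilon)$. Apply Lemma 4.1 to $M(\cdot/R)$, $W=|\xi|_r^{-2s}$ and $Z=\{|k|\ge k_0\}$, where $k_0$ is large and independent of $n$. Put $m=0$ outside $Z$. For large $n$ we have $m\in\mathcal M_n$, and by (2.2)
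$$\tau_n^2\le(1+\varepsilon)^2R^{d\gamma-2s}[M|\xi|_r^{-2s}]_p .$$
Together with Step 1 this proves the limit for $\tau_n$.

*Step 3.* Apply Theorem 3.5(ii) with $\ell=\lceil n/\log n\rceil$. Since $\sigma_\ell=O(\ell^{-s/d})$ and
$$\frac{p-2}{2(p-1)}<\gamma,\tag{4.3}$$
the error term is $o(n^{\gamma-2s/d})$. As $\ell=o(n)$ and $t_n$ is non-increasing, the inequalities $\tau_n\le a_{n+1}\le t_n$ finish the proof. ∎

### 4.2. Embeddings of Sobolev spaces of dominating mixed smoothness

**Theorem 4.3.** *Let $d\in\mathbb N$, $s>1/2-1/p$ and $0<r\le\infty$. Then*
$$\lim_{n\to\infty}\Big(\frac n{(\log n)^{d-1}}\Big)^{s-\frac12+\frac1p}a_n(I_d:H^{s,r}_{\rm mix}(\mathbb T^d)\to L_p(\mathbb T^d))=\Big(\frac{2^d}{(d-1)!}\Big)^{s-\frac12+\frac1p}K_p^{\rm mix},$$
*where $K_p^{\rm mix}=\inf_M[M(\Pi)\Pi^{-2s}]_p^{1/2}$ and $M$ runs over the admissible functions on $(0,\infty)$. The same limit holds for $t_n$.*

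*Proof.* Put
$$\nu(N)=\frac{2^dN(\log N)^{d-1}}{(d-1)!},\qquad\Pi_*(k)=\prod_j\max(1,|k_j|),\qquad Z_N=\{k:\min_j|k_j|\ge\log N\}.$$
For fixed $t>0$ the classical divisor estimate gives
$$\#\{k\in Z_N:\Pi(k)\le tN\}=(t+o(1))\nu(N),\qquad\#\{k\notin Z_N:\Pi_*(k)\le tN\}=o(\nu(N)).\tag{4.4}$$
For $d\ge2$ the second count is $O(N(\log N)^{d-2}\log\log N)$, as one sees by summing over the small coordinate. Moreover, $\sigma\le\Pi_*^{-s}$ everywhere, and $\sigma=(1+o(1))\Pi^{-s}$ uniformly on $Z_N$.

*Step 1. Estimate from below.* Let $m_n\in\mathcal M_n$ and $n=\nu(N)$. Consider the measures
$$\mu_n=\frac1n\sum_{k\in Z_N}m_n(k)\,\delta_{\Pi(k)/N}$$
on $(0,\infty)$. Replacing $m_n$ by $1$ adds mass at most $1$ and, by (4.4), produces measures that converge vaguely to Lebesgue measure. So every subsequence has a further subsequence along which $\mu_n\to M(t)dt$ vaguely, with $M$ admissible.

Take $g$ as in (4.1) and $\psi\in C_c((0,\infty)^d)$ with $0\le\psi(\xi)\le\sum_{\epsilon\in\{\pm1\}^d}|\hat g(\epsilon\xi)|^2$. Applying (4.1) to the reflections of $g$, we get
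$$\sum_{k\in Z_N}m_n(k)\sigma(k)^2\,\psi\Big(\frac{|k_1|}{\lambda_1},\dots,\frac{|k_d|}{\lambda_d}\Big)\le2^dN^{2/p}[m_n\sigma^2]_p$$
whenever $\Pi(\lambda)=N$ and all $\lambda_j\ge\lambda_0$. Integrate over these $\lambda$ with respect to $d\log\lambda_1\cdots d\log\lambda_{d-1}$. The domain has measure at most $n/(2^dN)$.

For large $N$ and $k\in Z_N$, the conditions $\lambda_j\ge\lambda_0$ hold wherever the $\psi$-factor is non-zero. Its integral is therefore $H(\Pi(k)/N)$, where
$$H(t)=\int_{\mathbb R^{d-1}}\psi(e^{u_1},\dots,e^{u_{d-1}},te^{-u_1-\dots-u_{d-1}})\,du$$
belongs to $C_c(0,\infty)$. For $d=1$ there is no integration and $H=\psi$. It follows that
$$N^{2s-\gamma}[m_n\sigma^2]_p\ge(1-o(1))\int t^{-2s}H\,d\mu_n\longrightarrow\int_{(0,\infty)^d}M(\Pi)\Pi^{-2s}\psi\,d\xi .$$
The supremum of the last integral over $\psi$ and $g$ is $[M(\Pi)\Pi^{-2s}]_p\ge(K_p^{\rm mix})^2$.

*Step 2. Estimate from above.* Let $M$ be admissible, $A>1$ and $M_A=\max(M,1_{(A,\infty)})$. By (2.3),
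$$[M_A(\Pi)\Pi^{-2s}]_p\le[M(\Pi)\Pi^{-2s}]_p+A^{\gamma-2s}D_p^d .$$
Define $N$ by $n=(1+2\varepsilon)\nu(N)$. Apply Lemma 4.1 to $M_A(\Pi/N)$, $W=\Pi^{-2s}$ and $Z=\{\min_j|k_j|\ge k_0\}$, with a large fixed $k_0\ge\Delta+1$. The integral in that lemma is at most
$$2^d\int_1^{AN}\big(1-M(t/N)\big)\frac{(\log t)^{d-1}}{(d-1)!}\,dt\le(1+o(1))\nu(N).$$
Outside $Z$ put $m=0$ if $\Pi_*\le AN$, and $m=1$ otherwise. By (4.4), $m\in\mathcal M_n$ for large $n$.

Outside $Z$ we have $m\sigma^2\le(AN)^{\gamma-2s}\Pi_*^{-\gamma}$. Since $\Pi_*^{-\gamma}\le C\,\Pi^{-\gamma}*\Phi$ on $\mathbb Z^d$, formulas (2.3) and (4.2) give $[\Pi_*^{-\gamma}]_p<\infty$. Thus, for $\varepsilon\le1$,
$$N^{2s-\gamma}\tau_n^2\le(1+\varepsilon)^2[M(\Pi)\Pi^{-2s}]_p+C_{d,p}A^{\gamma-2s}.$$
Let $n\to\infty$, then $A\to\infty$ and $\varepsilon\to0$. The solution of $\nu(N)=n$ is $N=(1+o(1))2^{-d}(d-1)!\,n(\log n)^{1-d}$, so the limit for $\tau_n$ follows.

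*Step 3.* We have $\sigma_\ell=O(\ell^{-s}(\log\ell)^{(d-1)s})$. The strict inequality (4.3) absorbs all logarithms, and we conclude as in Theorem 4.2. ∎

**Remark 4.4.** (i) As for $p=2$ and $p=\infty$, the limit in Theorem 4.3 does not depend on $r$.

(ii) By duality, both theorems also give the exact asymptotics of the Kolmogorov widths in $L_2$ of the Sobolev classes $\{f:\|\sum w(k)\hat f(k)e_k\|_{p'}\le1\}$, $1<p'<2$.

### 4.3. The asymptotic constants

Let $V$ be the volume of $\{\xi\in\mathbb R^d:|\xi|_r\le1\}$.

**Proposition 4.5.** *Under the assumptions of Theorems 4.2 and 4.3, respectively, both infima are attained, and*
$$0<K_p^{\rm iso}\le B_p^d\Big(\frac{sp\,V}{sp+d}\Big)^{s/d}\Big(\frac d{2s-d\gamma}\Big)^{\gamma/2},\tag{4.5}$$
$$c_{s,p}\,d^{-1/4}D_p^{d/2}\le K_p^{\rm mix}\le\Big(\frac\alpha{\alpha+1}\Big)^{\alpha/2}D_p^{d/2},\qquad\alpha=2s-\gamma,\tag{4.6}$$
*where $c_{s,p}>0$ is independent of $d$. Moreover, for every $s>0$,*
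$$\lim_{p\downarrow2}K_p^{\rm iso}=\Big(\frac{2s}{2s+d}\Big)^{s/d}V^{s/d},\qquad\lim_{p\downarrow2}K_p^{\rm mix}=\Big(\frac{2s}{2s+1}\Big)^s.\tag{4.7}$$

*Proof. Step 1.* Let $b_M$ denote $M|\xi|_r^{-2s}$ or $M(\Pi)\Pi^{-2s}$. Test with a fixed $g\in C_c^\infty$ and integrate over compact sets that avoid the singularities. This shows that
$$[b_M]_p\le\liminf[b_{M_i}]_{p_i}\qquad\text{if }M_i\to M\text{ weak* and }p_i\to p\in[2,\infty).\tag{4.8}$$
So the infima are attained. They are positive because an admissible function cannot vanish almost everywhere.

*Step 2.* For (4.5), insert $M=\min(1,(|\xi|_r/R)^{sp})$ with $VR^d=1+d/(sp)$ into (2.2). Direct integration gives $\int(1-M)=1$ and $\int b_M^{1/\gamma}=R^{-2s/\gamma}d/(2s-d\gamma)$.

For the upper bound in (4.6), take $M(t)=\min(1,(t/R)^\alpha)$ with $R=1+1/\alpha$. Then $M$ is admissible and $b_M\le R^{-\alpha}\Pi^{-\gamma}$, so (2.3) applies.

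*Step 3.* Let $g$ be the normalized extremal function in (2.3). Under the probability density $D_p^{-d}\Pi^{-\gamma}|\hat g|^2$, the variable $X=\log\Pi(\xi)$ is a sum of $d$ independent, identically distributed terms. They have finite variance, since the Fourier transform of $(1+x^2)^{-1/p'}$ is bounded and rapidly decreasing. Hence $\mathbb P(X\in I)\ge1/2$ for an interval $I$ of length $C_p\sqrt d$.

Let $M$ be admissible and $\varphi(u)=M(e^u)e^{-\alpha u}$. Testing with the dilates of $g$ gives
$$[b_M]_p\ge D_p^d\,\mathbb E\varphi(X+y)\qquad(y\in\mathbb R).$$
Since $\int_1^3M\ge1$, we have $\int_0^{\log3}\varphi\ge3^{-\alpha-1}$. Averaging over $y\in[0,\log3]-I$ proves the lower bound in (4.6).

*Step 4.* The upper estimates in (4.7) follow from (4.5) and (4.6). Let $\lambda=\liminf_{p\downarrow2}K_p^2$. By (4.8) and compactness, some admissible $M$ satisfies $\|b_M\|_\infty\le\lambda$. Therefore
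$$1\ge\int(1-\lambda|\xi|_r^{2s})_+d\xi=\frac{2sV\lambda^{-d/(2s)}}{2s+d},\qquad\text{respectively}\qquad1\ge\int_0^\infty(1-\lambda t^{2s})_+dt=\frac{2s\lambda^{-1/(2s)}}{2s+1}.$$
These are the required lower estimates. ∎

In the same normalization, the constants for $p=2$ are $V^{s/d}$ and $1$, see [2, 10, 11]. Thus (4.7) shows a jump at $p=2$. The classical partial sums do not achieve this gain.

**Corollary 4.6.** *Fix $d$, $s>0$ and $r$. For $H^{s,r}(\mathbb T^d)$ and $H^{s,r}_{\rm mix}(\mathbb T^d)$ there is $p_1>2$ such that*
$$\liminf_{n\to\infty}\frac{\|I_d-S_{\Lambda_n}\|}{a_{n+1}}>1\qquad(2<p<p_1).$$

*Proof.* Take $m_n=1_{\Lambda_n^c}$ in Step 1 of the proofs of Theorems 4.2 and 4.3. By lattice point counting, respectively (4.4), the limit $M$ is the indicator of $\{V|\xi|_r^d>1\}$, respectively of $(1,\infty)$. By (4.8), $\liminf_{p\downarrow2}[b_M]_p^{1/2}$ is at least $V^{s/d}$, respectively $1$. Now compare with (4.7). ∎

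**Remark 4.7.** The factor $(2s/(2s+1))^s$ in (4.7) was found by Nguyen, Nguyen and Sickel [14] in a different problem, the $L_2$-approximation of weighted Wiener algebras.

### 4.4. Exact values on the circle

For $d=1$ and symmetric partial sums, the threshold in Theorem 3.5(iii) can be chosen independently of the rank.

**Theorem 4.8.** *Let $s>1/2$ and $0<r<\infty$. There is $p_0=p_0(s,r)<\infty$ such that, for all $p\ge p_0$ and all $n\ge1$,*
$$a_{2n}(I_1:H^{s,r}(\mathbb T)\to L_p(\mathbb T))=\|I_1-S_{\{|k|<n\}}\| .$$

*Proof.* Constants depend only on $s$ and $r$, and $o(1)$ refers to $p\to\infty$, uniformly in $n$. We rescale to $\mathbb R/n\mathbb Z$ with Lebesgue measure, write $|x|$ for the distance to $0$, and put $\tilde g(k)=\int g(x)e^{-2\pi ikx/n}dx$.

*Step 1. The kernel.* Let $b$ be the multiple of $\sigma^21_{\{|k|\ge n\}}$ with $\sum b_k=1$, and let $\Psi(x)=\sum b_ke^{2\pi ikx/n}$. Then $b_k\le Cn^{2s-1}|k|^{-2s}$, and $b_k\ge c/n$ for $n\le k\le2n$. We have
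$$|\Psi(x)|\le\frac C{1+|x|},\qquad1-|\Psi(x)|^2=2\sum_{k,l}b_kb_l\sin^2\frac{\pi(k-l)x}n\ge c\min(1,|x|^2).\tag{4.9}$$
The first estimate follows by summation by parts, the second by keeping the terms with $n\le k,l\le2n$.

Let $\beta=\max\{\sum b_k|\tilde g(k)|^2:\|g\|_{p'}\le1\}$, which is the $L_{p'}\to L_p$ norm of convolution with $\Psi$. Interpolation gives $\beta\le C^{2/p}$. Testing with indicators of short intervals gives $\beta\ge1-o(1)$. So $\beta=1+o(1)$.

*Step 2. Maximizers concentrate.* Let $g$ be a maximizer and $F=\beta^{-1}\Psi*g$. Then $\|F\|_p\le1$ and $\int F\bar g=1$. Equality in Hölder's inequality yields $\|F\|_p=1$ and $|g|=|F|^{p-1}$. Also
$$\|F\|_2^2=\beta^{-2}n\sum b_k^2|\tilde g(k)|^2\le C,$$
so $\|F\|_\infty\ge1-o(1)$. After a translation and a change of phase, $F(0)=\|F\|_\infty$. Hence
$$\sum b_k|\tilde g(k)-1|^2=\beta-2\beta F(0)+1=o(1),\tag{4.10}$$
and consequently $\|F-\Psi\|_\infty=o(1)$.

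Put $J=\int(1+|x|)|g|$. By (4.9), $(1+|x|)|F(x)|\le CJ$. For fixed $0<\delta<1/2$, the second estimate in (4.9) now gives
$$\int_{|x|>\delta}(1+|x|)|g|\le CJ\,\|F\|_2^2\sup_{|x|>\delta}|F(x)|^{p-4}=o(1)\,J .$$
On the other hand, $\int_{|x|\le\delta}|g|\le1$ by Hölder's inequality. Therefore $J=O(1)$ and $\|g\|_1\le1+o(1)$. Since $\delta$ is arbitrary, also $\int|x||g|=o(1)$.

*Step 3. Verification of (3.3).* By Step 2,
$$|\tilde g|\le1+o(1),\qquad|\tilde g(k)-\tilde g(l)|\le o(1)\,|k-l|/n .$$
With (4.10) this gives $\tilde g(k)=1+o(1)$ for $|k|\le2n$. The reflection of $g$ is also a maximizer, so we may use $h(k)=(|\tilde g(k)|^2+|\tilde g(-k)|^2)/2$. For $0\le k<n\le l$ and $\eta=\min(1,(l-k)/n)$ we obtain
$$\frac{h(l)}{h(k)}\le1+o(1)\,\eta,\qquad\log\frac{\sigma(k)}{\sigma(l)}=\int_k^l\frac{st^{r-1}}{1+t^r}\,dt\ge c\,\eta .$$
Thus (3.3) holds for $\Lambda=\{|k|<n\}$ once $p\ge p_0(s,r)$. Since $\#\Lambda=2n-1$, the theorem follows. ∎
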